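\documentclass{amsart}
\usepackage{amssymb,enumerate,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\QQ}{\mathbb{Q}}

\begin{document}

\title[A rigid ideal from quadratic residues]{A non-principal rigid ideal from \\ the quadratic residues modulo seven}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof that a standard graded Gorenstein domain of
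  dimension one can have a rigid ideal minimally generated by two
  linear forms, so that the conjecture of Huneke and Wiegand fails.
  This is a result of Christensen, Gerko, and Iyengar. Our ring is
  defined using the Legendre symbol modulo seven, and the only
  computation it requires is to write $1$ as a sum of two residues in
  four ways.
\end{abstract}


\keywords{Rigid ideal, Gorenstein ring, torsion in tensor products, quadratic residue}

\subjclass[2020]{13C13 (primary); 13D07, 13H10 (secondary)}

\maketitle

\section{Introduction}

\noindent Let $I$ be an ideal in a Gorenstein local domain $R$ of
dimension one. Huneke and Wiegand~\cite{HW} conjectured that
$I\otimes_R\Hom_R(I,R)$ has torsion unless $I$ is principal. An
equivalent form of the conjecture, see \cite{HIW}, is that $I$ is
principal if it is \emph{rigid}, meaning that $\Ext^1_R(I,I)=0$.
Christensen, Gerko, and Iyengar~\cite{CGI} disproved it by
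establishing the following result.

\begin{theorem}
  \label{thm:main}
  There exist a standard graded Gorenstein $\QQ$-algebra $R$ that is a
  domain of Krull dimension one, and an ideal $I$ minimally generated
  by two linear forms, such that $\Ext^1_R(I,I)=0$ and evaluation
  \[
    I\otimes_R\Hom_R(I,R)\longrightarrow R
  \]
  is an isomorphism onto the homogeneous maximal ideal $\fm$. Thus the
  conjecture fails for the ideal $I_\fm$ of $R_\fm$.
\end{theorem}

The purpose of this note is to give a simpler proof. Let $\zeta$ be a
primitive fifth root of unity, $\theta=\sqrt[7]{2}$, and $\chi$ the
Legendre symbol modulo $7$. We show that one can take
\[
  R=\QQ\bigl[\,\zeta^{\chi(i)}\theta^i t,\ \zeta^{\chi(i)+1}\theta^i t \bigm| 0\le i\le 6\,\bigr]
  \subset \QQ(\zeta,\theta)[t]
  \qquad\text{and}\qquad I=(t,\zeta t)\,.
\]
The proof consists of Propositions~\ref{prop:gorenstein} and
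\ref{prop:rigid} and Example~\ref{ex:main}. The two propositions come
from a single count of dimensions, and the example from the
congruences
\[
  1\equiv 0+1\equiv 2+6\equiv 3+5\equiv 4+4 \pmod 7\,.
\]

The example in \cite{CGI} depends on the non-vanishing of a
$21\times 21$ determinant, which is checked there with
\emph{Macaulay2}. Pham~\cite{Pham} independently found a
counterexample over the ring of a numerical semigroup with $26$
generators. His proof goes through explicit lists of semigroup elements
and an addition table for a set of twelve integers. That example works
over any field, but it is not standard graded, and the image of the
evaluation map has colength three. Infinite families of semigroup
examples are due to Santiba\~nez-Leal, as reported in \cite{Pham}, and
to Garc\'ia-S\'anchez, Jafari, and Ojeda~\cite{GJO}.

The ring displayed above has multiplicity $28$, while the one in
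\cite{CGI} has multiplicity $24$. In Section~\ref{sec:24}, which is
not needed for Theorem~\ref{thm:main}, we obtain multiplicity $24$ as
well, again with no machine computation.

\subsection*{What is borrowed}
The framework is that of \cite{CGI}: a graded subring of $L[t]$, for a
finite field extension $L$, whose linear forms are $(V+\alpha V)t$,
studied by means of a bilinear form on $L$. The reduction of the problem for a
two-generated ideal to an identity between colon ideals goes back to
Leamer~\cite{Leamer} and to Huneke, Iyengar, and Wiegand~\cite{HIW};
our calculation of the tensor product is Leamer's, in the form used in
\cite{Pham}. We prove what we need of all this. The new ingredients are
the choice of $V$ and the use of an element $\alpha$ of degree four,
in place of a generator of $L$.

\section{Self-orthogonal graded domains}

\noindent The product of two subspaces of an algebra over a field $K$
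is the span of the products of their elements. The zeroth power of a
subspace is $K$.

\begin{definition}
  \label{defn:ring}
  Let $K\subset F\subset L$ be fields, where $F=K(\alpha)$ has degree
  $4$ over $K$, and $L$ has finite degree $d\ge 2$ over $F$. Let $V$
  be a $K$-subspace of $L$ containing $1$ such that
  \begin{enumerate}[\quad\rm(1)]
  \item $V$ is the $K$-span of a basis of $L$ over $F$;
  \item $V^2=K\oplus N$ for an $F$-subspace $N$ with $L=F\oplus N$.
  \end{enumerate}
  Set $U\coloneqq K+K\alpha$, and let $R$ be the $K$-subalgebra of
  $L[t]$ generated by $UVt$. Write $\fm$ for its homogeneous maximal
  ideal.
\end{definition}

For $0\le a\le 3$ the space $U^a$ has basis $1,\dots,\alpha^a$, and
$U^aV^2=U^a\oplus N$. Hence
\[
  \rank_K U^a=a+1\,,\qquad \rank_K U^aV=(a+1)d\,,\qquad \rank_K U^aV^2=4d-3+a\,.
\]
Also $V^3\supseteq VN=VFN=LN$, and $LN=L$ as $N\neq0$. So one has
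\begin{equation}
  \label{eq:full}
  U^3V=L=V^3\,,
\end{equation}
and therefore
\begin{equation}
  \label{eq:R}
  R=K\oplus UVt\oplus U^2V^2t^2\oplus\bigoplus_{i\ge 3}Lt^i\,.
\end{equation}

The subspace $U^2V^2$ is a hyperplane in $L$; let $f\colon L\to K$ be
a linear map with this kernel. Since $L$ is a field, the form
$(x,y)\mapsto f(xy)$ is nondegenerate. Orthogonal complements with
respect to it satisfy
\begin{equation}
  \label{eq:perp}
  (U^aV^i)^\perp=U^{2-a}V^{2-i}\qquad\text{for } 0\le a,i\le 2\,.
\end{equation}
Indeed, the product of $U^aV^i$ and $U^{2-a}V^{2-i}$ is $\Ker f$, and
their ranks add up to $4d$.

We extend the form to $P\coloneqq L[t,t^{-1}]=R[t^{-1}]$ by means of
the functional $\lambda(\sum x_it^i)\coloneqq f(x_2)$. For a graded
subspace $M=\bigoplus M_it^i$ of $P$, set
\[
  M^\perp\coloneqq\{p\in P\mid \lambda(pM)=0\}=\bigoplus_i\,(M_{2-i})^\perp t^i\,.
\]
Evidently $M^{\perp\perp}=M$. For nonzero graded $R$-submodules $M,M'$
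of $P$, write $M':M$ for $\{p\in P\mid pM\subseteq M'\}$. As
$M[t^{-1}]=P$, each $R$-linear map $M\to M'$ is multiplication by a
unique element of $P$; that is, $\Hom_R(M,M')=M':M$.

\begin{proposition}
  \label{prop:gorenstein}
  The ring $R$ is a standard graded Gorenstein domain of Krull
  dimension one, and $R:M=M^\perp$ for each nonzero graded
  $R$-submodule $M$ of $P$.
\end{proposition}

\begin{proof}
  By construction $R$ is a standard graded domain. It lies between
  $K[t]$ and $L[t]$, so it is finite over $K[t]$ and has dimension
  one. From \eqref{eq:R} and \eqref{eq:perp} one reads off
  $R^\perp=R$. Thus $pM\subseteq R$ if and only if $\lambda(pMR)=0$,
  which says that $R:M=M^\perp$. In particular,
  \[
    \Ext^1_R(R/\fm,R)\cong (R:\fm)/R=\fm^\perp/R^\perp\cong L/\Ker f\cong K\,.
  \]
  So $R_\fm$ is Cohen--Macaulay of type one, that is, Gorenstein
  \cite[Theorem~3.2.10]{BH}. No other prime of $R$ contains $t$, and
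  $R[t^{-1}]=P$ is regular. Hence $R$ is Gorenstein.
\end{proof}

\section{Rigidity}

\noindent We first show that every ring from the previous section has
a non-principal rigid ideal, and then exhibit one such ring.

\begin{proposition}
  \label{prop:rigid}
  Let $R$ be as in Definition~\ref{defn:ring}. The ideal
  $I\coloneqq(t,\alpha t)$ is rigid and requires two generators, also
  after localization at $\fm$. Evaluation maps
  $I\otimes_R\Hom_R(I,R)$ isomorphically onto $\fm$.
\end{proposition}

\begin{proof}
  Consider the $R$-submodules $E\coloneqq UR=R+\alpha R$ and
  $J\coloneqq VtR$ of $P$. As $I=tE$, we may work with $E$ in place of
  $I$. The quotient $E/\fm E\cong U$ has rank two, which settles the
  claim about generators.

  The modules $E^2$, $E$, $J$, and $J^2$ vanish in negative degrees.
  By \eqref{eq:full} and \eqref{eq:R}, their coefficients of $t^i$ for
  $i\ge 0$ are as follows.
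  \[
    \renewcommand{\arraystretch}{1.2}
    \begin{array}{c|cccc}
          & i=0 & i=1  & i=2  & i\ge 3\\ \hline
      E^2 & U^2 & L    & L    & L\\
      E   & U   & U^2V & L    & L\\
      J   & 0   & V    & UV^2 & L\\
      J^2 & 0   & 0    & V^2  & L
    \end{array}
  \]
  Now \eqref{eq:perp} gives $E^\perp=J$ and $(E^2)^\perp=J^2$. By
  Proposition~\ref{prop:gorenstein} one thus has
  \[
    R:E=J\,,\qquad R:J=E\,,\qquad R:E^2=J^2\,,\qquad R:J^2=E^2\,,
  \]
  and consequently
  \begin{equation}
    \label{eq:colons}
    E:J=(R:J):J=E^2\qquad\text{and}\qquad J:E=(R:E):E=J^2\,.
  \end{equation}
  Since $J=R:E=\{b\in R\mid \alpha b\in R\}$, there is an exact sequence
  \begin{equation}
    \label{eq:ses}
    0\longrightarrow J\xrightarrow{\ b\,\mapsto\,(-\alpha b,\,b)\ } R\oplus R
    \xrightarrow{\ (a,b)\,\mapsto\, a+\alpha b\ } E\longrightarrow 0\,.
  \end{equation}
  Applying $\Hom_R(-,E)$ to it and using \eqref{eq:colons} yields
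  \[
    \Ext^1_R(E,E)\cong (E:J)/(E+\alpha E)=E^2/E^2=0\,.
  \]

  Tensoring \eqref{eq:ses} with $J=\Hom_R(E,R)$ presents $E\otimes_RJ$
  as $J\oplus J$ modulo the pairs $(-\alpha b,b)$ with $b\in J^2$.
  Evaluation is induced by $(a,b)\mapsto a+\alpha b$, whose kernel on
  $J\oplus J$ consists of the pairs $(-\alpha b,b)$ with $b\in J:E$.
  By \eqref{eq:colons} these are the same pairs, so evaluation is
  injective. Its image is $EJ=UVtR=\fm$.
\end{proof}

\begin{example}
  \label{ex:main}
  Let $K=\QQ$, let $\alpha=\zeta$ be a primitive fifth root of unity,
  and set $F=\QQ(\zeta)$ and $L=F(\theta)$, where $\theta^7=2$. The
  degrees of $\zeta$ and $\theta$ over $\QQ$ are $4$ and $7$, which are
  coprime, so $1,\theta,\dots,\theta^6$ is a basis of $L$ over $F$.
  The Legendre symbol $\chi$ modulo $7$ is multiplicative, with values
  \[
    \chi(0)=0\,,\qquad \chi(1)=\chi(2)=\chi(4)=1\,,\qquad \chi(3)=\chi(5)=\chi(6)=-1\,.
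  \]
  Set
  \[
    V\coloneqq\bigoplus_{i=0}^6\QQ\,\zeta^{\chi(i)}\theta^i
    \qquad\text{and}\qquad N\coloneqq\bigoplus_{k=1}^6F\theta^k\,.
  \]
  Clearly $V$ contains $1$ and satisfies condition (1) of
  Definition~\ref{defn:ring}. As $\theta^7$ is rational, one has
  $V^2=\bigoplus_{k=0}^6C_k\theta^k$, where $C_k$ is the $\QQ$-span of
  the elements $\zeta^{\chi(i)+\chi(j)}$ with $i+j\equiv k\pmod 7$.
  Since $\chi(-i)=-\chi(i)$, one has $C_0=\QQ$. For $k=1$ the
  decompositions and the corresponding exponents of $\zeta$ are
  \[
    \renewcommand{\arraystretch}{1.2}
    \begin{array}{c|cccc}
      i+j             & 0+1 & 2+6 & 3+5 & 4+4\\ \hline
      \chi(i)+\chi(j) & 1   & 0   & -2  & 2
    \end{array}
  \]
  Multiplying $i$ and $j$ by any $k\not\equiv 0$ multiplies these
  exponents by $\chi(k)=\pm1$. So $C_k$ contains four distinct fifth
  roots of unity. It contains the remaining one too, because the five
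  sum to zero; hence $C_k=F$. This proves $V^2=\QQ\oplus N$, which is
  condition (2).

  Propositions~\ref{prop:gorenstein} and \ref{prop:rigid} therefore
  apply to the ring $R$ and the ideal $I$ displayed in the
  introduction. Since $\Ext$, $\Hom$, and tensor products of finitely
  generated modules commute with localization, this completes the
  proof of Theorem~\ref{thm:main}. The Hilbert function of $R$ is
  $1,14,27,28,28,\dots$.
\end{example}

\subsection*{Why seven}
Suppose that $d$ is odd, that $L=F(\theta)$ with $\theta^d\in K$, and
that $V$ is spanned by elements $\gamma_i\theta^i$ with
$\gamma_i\in F$ and $0\le i<d$. Each residue modulo $d$ is the sum of
$(d+1)/2$ unordered pairs, and it takes four products to span
$F\theta^k$. So $d=7$ is the first case in which such a subspace can
work.

\begin{remark}
  \label{rem:ext2}
  Counting products as in \cite{CGI}, condition (2) of
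  Definition~\ref{defn:ring} gives $\binom{d+1}{2}\ge 4d-3$, and so
  forces $d\ge 6$.

  This accounts for another feature recorded in \cite{CGI}, namely
  $\Ext^2_R(I,I)\ne0$. Indeed, $\lambda$ identifies $P/E$, up to a
  shift, with the graded $K$-dual of $J$. By adjunction, the
  $R$-linear maps $J\to P/E$ of degree zero correspond to the linear
  functionals on $(J\otimes_RJ)_2\cong V\otimes_KV$, and so they form
  a space of rank $d^2$. The $R$-linear maps $J\to P$ of degree zero
  form a space of rank $4d<d^2$. Some map $J\to P/E$ thus fails to
  lift to $P$, and \eqref{eq:ses} gives
  $\Ext^2_R(E,E)\cong\Ext^1_R(J,E)\neq0$.
\end{remark}

\section{Multiplicity twenty-four}
\label{sec:24}

\noindent This section is a supplement to the proof above. It shows
that over $\QQ$ the bound $d\ge6$ is the only restriction on $d$. The
case $d=6$ gives rings with the same Hilbert function as the example
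in \cite{CGI}. The argument is not explicit, for it uses Hilbert's
irreducibility theorem \cite[Chapter~9]{Lang}: if $F$ is a number
field and $p\in F[y_1,\dots,y_m,x]$ is irreducible and monic in $x$,
then the points $c\in\QQ^m$ for which $p(c,x)$ is irreducible over $F$
are Zariski dense.

\begin{proposition}
  \label{prop:alld}
  Let $K=\QQ$ and let $F=\QQ(\alpha)$ have degree four. For each
  $d\ge6$ there are $L$ and $V$ as in Definition~\ref{defn:ring}.
  Hence in Theorem~\ref{thm:main} one can take $R$ with Hilbert
  function $1,2d,4d-1,4d,4d,\dots$.
\end{proposition}

\begin{proof}
  Fix a nonzero $\QQ$-linear map $g\colon F\to\QQ$, and apply it to
  matrices entrywise. Let $S$ be the $\QQ$-vector space of symmetric
  $d\times d$ matrices over $F$. For $T\in S$ consider the
  $\QQ$-linear map
  \[
    \Phi_T\colon\{h\in F[x]\mid \deg h<d\}\longrightarrow \QQ^{d\times d}
    \quad\text{where}\quad \Phi_T(h)=g(h(T))\,.
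  \]
  The matrices $T$ with $\rank_\QQ\Ker\Phi_T\le 3$ form a Zariski open
  subset $\Omega$ of $S$.

  We claim that $\Omega$ is not empty. The complete graph on
  $\{1,\dots,d\}$ has three edge-disjoint spanning trees
  $\Gamma_1,\Gamma_2,\Gamma_3$: start with the paths $126354$,
  $231465$, and $342516$, and add to $\Gamma_k$ the edges $\{k,j\}$
  for $j>6$. Let $B\in S$ have $B_{ij}=\alpha^k$ when $\{i,j\}$ is an
  edge of $\Gamma_k$, and zeros elsewhere. For
  $T=\operatorname{diag}(1,\dots,d)+\varepsilon B$ and $i\ne j$,
  expansion in $\varepsilon$ gives
  \[
    h(T)_{ii}=h(i)+O(\varepsilon)\qquad\text{and}\qquad
    h(T)_{ij}=\varepsilon B_{ij}\frac{h(i)-h(j)}{i-j}+O(\varepsilon^2)\,.
  \]
  Divide the off-diagonal entries of $\Phi_T(h)$ by $\varepsilon$.
  The resulting linear map is polynomial in $\varepsilon$, and for
  rational $\varepsilon\neq0$ it has the same kernel as $\Phi_T$. If
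  $h$ is in its kernel at $\varepsilon=0$, then $g(h(i))=0$ for all
  $i$, and $g(\alpha^k(h(i)-h(j)))=0$ for each edge $\{i,j\}$ of
  $\Gamma_k$. As the trees are connected, the latter equality holds
  for all $i,j$ and $0\le k\le3$. Thus $h(1)=\dots=h(d)$, so $h$ is a
  constant in $\Ker g$, a space of rank three. It follows that $T$
  is in $\Omega$ for all but finitely many $\varepsilon\in\QQ$.

  The determinant of a generic symmetric matrix is irreducible. Hence
  so is $\det(x-T)$, as a polynomial over $F$ in $x$ and the rational
  coordinates of $T\in S$. By Hilbert's theorem we may choose
  $T\in\Omega$ whose characteristic polynomial is irreducible over $F$.
  Then $L\coloneqq F[T]$ is a field of degree $d$ over $F$ that consists
  of symmetric matrices.

  Let $e_1,\dots,e_d$ be the standard basis of $F^d$. The $F$-linear
  map $L\to F^d$ given by $X\mapsto Xe_1$ is injective, and so
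  bijective. Define $v_i\in L$ by $v_ie_1=e_i$, and let $V$ be the
  $\QQ$-span of $v_1=1,v_2,\dots,v_d$; then condition (1) of
  Definition~\ref{defn:ring} holds. Set $\tau(X)\coloneqq X_{11}$ and
  $N\coloneqq\Ker\tau$, so that $L=F\oplus N$. As $v_i$ is symmetric,
  \[
    \tau(v_iXv_j)=X_{ij}\qquad\text{for all } X\in L\,.
  \]
  Taking $X=1$ shows $V^2\subseteq\QQ\oplus N$. The same formula
  identifies the orthogonal complement of $V^2$ under the nondegenerate
  form $(X,Y)\mapsto g(\tau(XY))$ with $\Ker\Phi_T$. Therefore
  $\rank_\QQ V^2\ge 4d-3=\rank_\QQ(\QQ\oplus N)$, and condition (2)
  holds.
\end{proof}

\end{document}
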